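\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ad}{\mathfrak a}
\newcommand{\dd}{\mathfrak d}
\newcommand{\sfs}{\mathsf s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Cohesive to brittle debonding with initiation]{From cohesive to brittle debonding in the presence of debond initiation}
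\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quasistatic cohesive debonding of a membrane is known to converge to brittle debonding when the membrane is already detached near the loaded boundary. We remove this hypothesis. For every Lipschitz domain, every initial debonded region and every nonnegative absolutely continuous load, the cohesive solutions built by Minimizing Movements converge, up to subsequences, to a brittle energetic solution. So do all generalized energetic solutions, provided that damage does not increase the cohesive traction. Debonded sets and energy densities converge strongly. A counterexample shows that for generalized solutions the proviso cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When an elastic membrane is peeled from a rigid substrate, the glue can be modelled in two ways. A brittle law charges the full toughness $\kappa(x)$ as soon as the point $x$ is lifted. A cohesive law charges an amount $\Phi(x,u,\gamma)$ which grows gradually with the displacement $u$ and with a nondecreasing history variable $\gamma\ge u$. The steep laws $\Phi(x,u/\eps,\gamma/\eps)$ should reproduce the brittle behaviour as $\eps\to0$. We study this limit for energetic solutions \cite{MR}, which are defined by global stability and energy balance.

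The brittle evolution was solved in a relaxed form by Bucur, Buttazzo and Lux \cite{BBL}, and among open sets by Maggiorelli, Riva and Tolotti \cite{MRT}. The convergence of cohesive evolutions to brittle ones is due to Riva \cite{Riva}; for a related limit in fracture see \cite{Gia}. The theorem of \cite{Riva} assumes that the initial debonded region $A_0$ contains a neighbourhood of the loaded boundary $\Gamma$, and the main existence theorem of \cite{MRT} has a hypothesis of the same kind. This leaves out debond initiation, and in particular the peeling of a completely glued membrane.

We show that the hypothesis can be removed, with no further assumption on the domain, the load or the density, for the cohesive solutions produced by the Minimizing Movements scheme. It can be removed for all the generalized energetic solutions of \cite{Riva} if the traction $\partial_u\Phi$ is nonincreasing in $\gamma$, as it is for the usual laws. This is Theorem~\ref{thm:main}, which contains the theorem of \cite{Riva}, allows unbounded loads, and adds the strong convergence of the debonded sets and of the energy densities. It is natural to ask whether the hypothesis can be deleted for all densities and all generalized solutions at once. Theorem~\ref{thm:counter} shows that it cannot. Finally, for a class of loads which includes the nondecreasing ones, Theorem~\ref{thm:unique} shows that for all but countably many amplitudes the limit is unique, so that no subsequence is needed.

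The difficulty lies in the power of the load $w$. If $w$ is supported in $A_0$, the power is $\int\nabla u^\eps\cdot\nabla\dot w$ and passes to the limit. In general it also contains the cohesive traction near $\Gamma$, and it is not bounded uniformly in $\eps$. We therefore do not pass to the limit in the power. We prove instead a \emph{wiping-out property}: the damage produced during a time interval does not change the minimal energy under any load that dominates the loads of that interval. This statement has no time derivatives and is preserved as $\eps\to0$. The energy balance is then recovered within the brittle model. For this we show that the brittle adhesive force $\Delta u$ satisfies a Carleson condition up to the Lipschitz boundary.

The name of the wiping-out property comes from the theory of hysteresis \cite{May}, and its link with order preservation is known from \cite{Set}. Comparison with maxima and minima of competitors was used by Collins and Feldman \cite{CF} for a related droplet model under piecewise monotone forcing. Our compactness step follows \cite{MRT,Riva}. The passage from a comparison principle to generic uniqueness is modelled on the static results of \cite{FY}.

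Section~\ref{sec:setting} describes the two models and states the results. Sections~\ref{sec:proof}, \ref{sec:counter} and \ref{sec:unique} contain the proofs of the three theorems. Cohesive solutions are constructed in Appendix~\ref{app}.

\subsection*{Notations}
We write $\vee$ and $\wedge$ for maximum and minimum, $f^\pm$ for positive and negative parts, and $Y^+$ for the nonnegative elements of a function space $Y$. Relations between debonded sets hold up to null sets. The norm of $H^1(\Omega)$ is $\|\cdot\|$, and
\[
\ip uv:=\int_\Omega\nabla u\cdot\nabla v\d x,\qquad D(v):=\tfrac12\ip vv .
\]
We often use the identity $D(u\vee v)+D(u\wedge v)=D(u)+D(v)$.

\section{Setting and main results}\label{sec:setting}

Let $\Omega\subseteq\R^d$ be a bounded connected Lipschitz open set, and let $\Gamma\subseteq\partial\Omega$ have positive surface measure. The initial debonded region $A_0$ is \emph{any} open subset of $\Omega$, possibly empty. The load satisfies
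\begin{equation}\label{eq:w}
w\in AC([0,T];H^1(\Omega)),\qquad w\ge0 .
\end{equation}
For $\eta\in H^1(\Omega)$ let $H^1_{\Gamma,\eta}$ be the set of $v\in H^1(\Omega)$ with $v=\eta$ on $\Gamma$. For measurable $A$, let $H^1_{\Gamma,\eta}(A)$ consist of those $v\in H^1_{\Gamma,\eta}$ which vanish a.e. outside $A$. If this set is nonempty, $\hh_{A,\eta}$ denotes the unique minimizer of $D$ on it.

Put $\dd:=\dist(\cdot,\partial\Omega)$. For $0<h\le1$ let $\Omega_h:=\{x\in\Omega:\dd(x)<2h\}$ and $\zeta_h:=1\wedge(2-\dd/h)^+$. Since $\Omega$ is Lipschitz, for $\phi\in H^1(\Omega)$ we have
\begin{equation}\label{eq:layer}
\begin{gathered}
|\Omega_h|\le Ch,\qquad \|\phi\|_{L^2(\Omega_h)}^2\le Ch\|\phi\|^2,\\
\|\zeta_h\phi\|_{L^1}\le Ch\|\phi\|,\qquad D(\zeta_h\phi)\le C\|\phi\|^2/h .
\end{gathered}
\end{equation}

\subsection{The reaction force}
When $w$ is not supported in the debonded region, $\ip u{\dot w}$ is not the power of the load, as observed in \cite{MRT}. One has to add the force exerted by the glue. Let $u\in H^1(\Omega)$ satisfy
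\begin{equation}\label{eq:sub}
\ip u\theta\le0\qquad\text{for all }\theta\in (H^1_{\Gamma,0})^+ .
\end{equation}
For $\phi\in H^1(\Omega)^+$ define
\[
\ad_u(\phi):=\sup\{-\ip u\theta:\ \theta\in H^1_{\Gamma,0},\ 0\le\theta\le\phi\}.
\]
This map is positively homogeneous. It is also additive, because any $\theta\le\phi_1+\phi_2$ splits as $\theta\wedge\phi_1+(\theta-\phi_1)^+$. Stable states of both models satisfy \eqref{eq:sub} and $\ad_u(\phi)\le C\|\phi\|$, by \eqref{eq:Rcoh} and Proposition~\ref{prop:force} below. For them $\ad_u$ extends to a continuous linear functional on $H^1(\Omega)$, and we call
\[
R_u(\phi):=\ip u\phi+\ad_u(\phi)
\]
the \emph{reaction force}. It vanishes on $H^1_{\Gamma,0}$, so it depends only on the trace of $\phi$ on $\Gamma$. It is the weak form of $\int_\Gamma\phi\,\partial_\nu u$.

\subsection{Brittle debonding}
The toughness $\kappa\in L^\infty(\Omega)^+$ vanishes on $A_0$ and is positive elsewhere.

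\begin{defn}\label{def:brittle}
A nondecreasing family of open sets $A(t)\subseteq\Omega$ with $A(0)=A_0$ is a \emph{shape energetic solution} if $u(t):=\hh_{A(t),w(t)}$ exists for all $t\in[0,T]$ and:
\begin{itemize}[leftmargin=1.5cm]
\item[\textup{(GS)$_{\rm S}$}] $D(u(t))\le D(v)+\int_{\{v\ne0\}\setminus A(t)}\kappa\d x$ for all $t$ and all $v\in H^1_{\Gamma,w(t)}$;
\item[\textup{(EB)$_{\rm S}$}] $t\mapsto R_{u(t)}(\dot w(t))$ is integrable, and for all $t$
\[
D(u(t))+\int_{A(t)}\kappa\d x=D(u(0))+\int_0^tR_{u(\tau)}(\dot w(\tau))\d\tau .
\]
\end{itemize}
\end{defn}

Condition (GS)$_{\rm S}$ is the stability of $A(t)$ against all larger sets, written in terms of displacements. By Lemma~\ref{lem:value}(i) the power equals $\ip{u(t)}{\hh_{A(t),\dot w(t)}}$, the expression of \cite{MRT}, whenever the latter is defined. It equals $\ip{u(t)}{\dot w(t)}$, the expression of \cite{Riva}, if $w$ vanishes outside $A_0$.

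\subsection{Cohesive debonding}
The density $\Phi\colon\Omega\times[0,\infty)^2\to[0,\infty)$ is a Carath\'eodory function. We make the assumptions of \cite{Riva}, namely for a.e. $x$:
\begin{enumerate}[label=\textup{($\Phi$\arabic*)}]
\item\label{p1} $\Phi(x,0,0)=0$;
\item\label{p2} $\Phi\le K$ for a constant $K$;
\item\label{p3} $\Phi(x,\cdot,z)$ is $L$-Lipschitz, with $L$ independent of $x$ and $z$;
\item\label{p4} $\Phi(x,y,z)=\Phi(x,y,y\vee z)$;
\item\label{p5} $\Phi(x,y,z)$ is nondecreasing in $y$ and in $z$;
\item\label{p6} $\Phi(x,\cdot,\cdot)\equiv0$ if $x\in A_0$, and $\Phi(x,y,z)>0$ if $x\notin A_0$ and $y,z>0$;
\item\label{p7} $\Phi(x,y,z)\to\kappa(x):=\sup\Phi(x,\cdot,\cdot)$ as $y\vee z\to\infty$.
\end{enumerate}
The following condition is assumed only where stated. It says that damage does not increase the traction $\partial_y\Phi$.
\begin{enumerate}[label=\textup{($\Phi$\arabic*)},start=8]
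\item\label{p8} For $y\le y'$, the map $z\mapsto\Phi(x,y',z)-\Phi(x,y,z)$ is nonincreasing.
\end{enumerate}

\begin{ex}
The model density of \cite{Riva} has a concave loading profile $\psi$ and quadratic unloading. Its traction is $\partial_y\Phi=y\,\psi'(y\vee z)/(y\vee z)$, so \ref{p8} holds. It also holds for $\Phi=\psi(x,y\vee z)$ with $\psi(x,\cdot)$ nondecreasing.
\end{ex}

Set
\[
\F(v,\gamma):=D(v)+\int_\Omega\Phi(x,|v|,\gamma)\d x,\qquad M(\eta,\gamma):=\min_{H^1_{\Gamma,\eta}}\F(\cdot,\gamma).
\]
Let $\eta\ge0$ and let $u$ be a minimizer. Comparison with $u^+$ gives $u\ge0$, and comparison with $\eta$ bounds $\|u\|$ in terms of $\|\eta\|$ and $K$. For $\theta\in(H^1_{\Gamma,0})^+$, comparison with $(u-s\theta)^+$ and $u+s\theta$ as $s\downarrow0$ gives $0\le-\ip u\theta\le L\int\theta$. Hence
\begin{equation}\label{eq:Rcoh}
0\le\Delta u\le L,\qquad R_u(\phi)=\ip u\phi+\int_\Omega\phi\,\Delta u\d x ,
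\end{equation}
and $\Delta u=0$ in $A_0$ by \ref{p6}. Since $R_u(\phi)=R_u(\zeta_h\phi)$, \eqref{eq:layer} yields
\begin{equation}\label{eq:Rlayer}
|R_u(\phi)-\ip u{\zeta_h\phi}|\le CLh\|\phi\| .
\end{equation}
The competitor $u+\zeta_h\phi$ with $h=\|\phi\|^{1/2}$ then shows that
\begin{equation}\label{eq:super}
M(\eta+\phi,\gamma)\le M(\eta,\gamma)+R_u(\phi)+C(1+L)\|\phi\|^{3/2}\qquad\text{if }\|\phi\|\le1 .
\end{equation}

\begin{defn}\label{def:cohesive}
A map $t\mapsto(u(t),\gamma(t))$, with $\gamma(t)$ measurable, nonnegative and nondecreasing in $t$, is a \emph{generalized energetic solution} if:
\begin{itemize}[leftmargin=1.5cm]
\item[\textup{(GS)}] for all $t$, $u(t)\le\gamma(t)$ and $u(t)$ minimizes $\F(\cdot,\gamma(t))$ on $H^1_{\Gamma,w(t)}$;
\item[\textup{(EB)}] $t\mapsto R_{u(t)}(\dot w(t))$ is integrable, and for all $t$
\[
\F(u(t),\gamma(t))=\F(u(0),\gamma(0))+\int_0^tR_{u(\tau)}(\dot w(\tau))\d\tau .
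\]
\end{itemize}
\end{defn}

If $w$ vanishes outside $A_0$, this is the definition of \cite{Riva}. Given an initial state $(u_0,\gamma_0)$ and a partition $0=t_0<\dots<t_N=T$, the Minimizing Movements scheme is
\begin{equation}\label{eq:MM}
u_k\text{ minimizes }\F(\cdot,\gamma_{k-1})\text{ on }H^1_{\Gamma,w(t_k)},\qquad\gamma_k:=\gamma_{k-1}\vee u_k .
\end{equation}
Its interpolant equals $(u_k,\gamma_k)$ at time $t$, where $t_k$ is the last node not exceeding $t$. We call a generalized energetic solution a \emph{Minimizing Movements solution} if there are interpolants $(u^n,\gamma^n)$, on partitions with vanishing mesh, such that $\gamma^n(t)\to\gamma(t)$ a.e. for every $t$. Such a solution exists for every initial state satisfying (GS), see Appendix~\ref{app}.

\subsection{From cohesive to brittle}
Let $\Phi^\eps(x,y,z):=\Phi(x,y/\eps,z/\eps)$, with energy $\F^\eps$. We consider generalized energetic solutions $(u^\eps,\gamma^\eps)$ for $\Phi^\eps$ whose initial data are well prepared as in \cite{Riva}:
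\begin{equation}\label{eq:prepared}
\lim_{\eps\to0}\int_\Omega\Phi^\eps(x,u^\eps(0),\gamma^\eps(0))\d x=0 .
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{eq:w}, \ref{p1}--\ref{p7}, \eqref{eq:prepared} and at least one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item each $(u^\eps,\gamma^\eps)$ is a Minimizing Movements solution;
\item $\Phi$ satisfies \ref{p8};
\item $w(t)$ vanishes outside $A_0$ for all $t$.
\end{enumerate}
Then every sequence $\eps\to0$ has a subsequence along which $u^\eps(t)\to u(t)$ strongly in $H^1(\Omega)$ for all $t\in[0,T]$. Each $u(t)$ is continuous in $\Omega$, the sets
\[
A(t):=A_0\cup\bigcup_{s\in[0,t]}\{u(s)>0\}
\]
form a shape energetic solution, and $u(t)=\hh_{A(t),w(t)}$. Moreover, for all $t$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi^\eps(\cdot,u^\eps(t),\gamma^\eps(t))$ and $\Phi^\eps(\cdot,0,\gamma^\eps(t))$ converge to $\kappa\chi_{A(t)}$ in $L^1(\Omega)$;
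\item the sets $A_0\cup\{\gamma^\eps(t)\ge\vartheta_\eps\}$ converge in measure to $A(t)$ whenever $\vartheta_\eps\to0$ and $\vartheta_\eps/\eps\to\infty$;
\item $\int_0^tR_{u^\eps(\tau)}(\dot w(\tau))\d\tau\to\int_0^tR_{u(\tau)}(\dot w(\tau))\d\tau$.
\end{enumerate}
\end{thm}

Case (c) is the setting of \cite{Riva}. Cases (a) and (b) impose no relation between $A_0$ and $\Gamma$. Choosing $\Phi=\kappa(x)(1\wedge(y\vee z))$ and zero initial data, we solve the brittle initiation problem.

\begin{cor}\label{cor:exist}
If \eqref{eq:w} holds and $w(0)=0$, a shape energetic solution exists for every $A_0$ and every toughness $\kappa$.
\end{cor}

The alternatives in Theorem~\ref{thm:main} cannot all be omitted.

\begin{thm}\label{thm:counter}
Let $\Omega=(0,1)$, $\Gamma=\{0\}$, $A_0=\emptyset$ and $T=2$. There are a density satisfying \ref{p1}--\ref{p7}, a bounded load satisfying \eqref{eq:w}, a sequence $\eps_j\to0$ and generalized energetic solutions satisfying \eqref{eq:prepared}, such that $u^{\eps_j}(T)\to1/3$ uniformly in $\Omega$, while no shape energetic solution has $A(T)=\Omega$.
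\end{thm}

Our last result concerns the need for subsequences.

\begin{thm}\label{thm:unique}
Assume \eqref{eq:w}, $w(0)=0$, and $\dot w(t)\ge-b(t)w(t)$ for a.e. $t$, with $b\in L^1(0,T)^+$. For all $\lambda>0$ outside a countable set, there is a countable set of times outside which all shape energetic solutions for the load $\lambda w$ coincide. For such a load, and outside that set of times, the convergences of Theorem~\ref{thm:main} hold for the whole family $\eps\to0$.
\end{thm}

\begin{rmk}
In the example behind Theorem~\ref{thm:counter}, $\gamma$ grows at points where $u<\gamma$, as Definition~\ref{def:cohesive} permits. We do not know whether (a) can be replaced by the condition $\gamma^\eps(t)=\gamma^\eps(0)\vee\sup_{s\le t}u^\eps(s)$ when \ref{p8} fails.
\end{rmk}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first study the brittle reaction force. We then prove the wiping-out property, pass to the limit in it, and deduce the energy balance.

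\subsection{Preliminaries on brittle stable states}
For measurable $\rho$ with $0\le\rho\le\kappa\le K$, and for $\eta\in H^1(\Omega)^+$, set
\[
\J(v,\rho):=D(v)+\int_\Omega\rho\d x+\int_{\{v\ne0\}}(\kappa-\rho)\d x,\qquad m(\eta,\rho):=\min_{H^1_{\Gamma,\eta}}\J(\cdot,\rho).
\]
Condition (GS)$_{\rm S}$ says that $u(t)$ attains $m(w(t),\kappa\chi_{A(t)})$.

In this subsection $u$ is a minimizer for $m(\eta,\rho)$. As in the cohesive case, $u\ge0$ and \eqref{eq:sub} holds, so $\mu:=\Delta u$ is a nonnegative Radon measure in $\Omega$. Comparing with $u+s\theta$ and optimizing over $s\in\R$, we get
\begin{equation}\label{eq:quasi}
|\ip u\theta|\le\big(2K|\{\theta\ne0\}|\big)^{1/2}\|\nabla\theta\|_{L^2}\qquad\text{for all }\theta\in H^1_{\Gamma,0}.
\end{equation}
The following interior estimates are classical \cite{AC}.

\begin{lemma}\label{lem:interior}
The function $u$ is locally Lipschitz, and it is harmonic outside $Z:=\{u=0\}$. With $C=C(d,K)$, we have $\mu(B_r(x))\le Cr^{d-1}$ if $B_{2r}(x)\subseteq\Omega$, and the function $q:=1+u/\dd$ satisfies
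\begin{equation}\label{eq:harnack}
|\nabla u|\le Cq,\qquad|\nabla\log q|\le C/\dd .
\end{equation}
\end{lemma}

\begin{proof}
A cutoff function in \eqref{eq:quasi} gives the bound on $\mu$. Hence the mean of $u$ on $B_r(x)$ lies between $u(x)$ and $u(x)+Cr$ for $r\le\dd(x)/2$, and $u$ is continuous. Variations supported in $\{u>0\}$ show that $u$ is harmonic there.

If $u(x)>0$, let $r:=\dist(x,Z)\wedge(\dd(x)/8)$. Then $|\nabla u(x)|\le Cu(x)/r$. If $r=|x-z|$ with $z\in Z$, then $u(x)$ is at most $2^d$ times the mean of $u$ on $B_{2r}(z)$, so $u(x)\le Cr$. Since $\nabla u=0$ a.e. on $Z$, the first estimate in \eqref{eq:harnack} follows. It implies the second.
\end{proof}

Summing the interior bound over dyadic layers near $\partial\Omega$ gives a divergent series. The next proposition shows that the bound nevertheless holds up to the boundary. We use Dahlberg's theorem \cite{Dah} (see also \cite{Ken}; the planar case is due to Lavrentiev) in the following form. If $\Omega'$ is a bounded Lipschitz domain with harmonic measure $\omega$ at a pole $p$, then
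\begin{equation}\label{eq:dahlberg}
\mathcal H^{d-1}(E)\le C\omega(E)^\alpha\qquad\text{for all Borel }E\subseteq\partial\Omega',
\end{equation}
where $C,\alpha>0$ depend only on $d$, the Lipschitz character and diameter of $\Omega'$, and $\dist(p,\partial\Omega')$.

\begin{prop}\label{prop:carleson}
There is $C=C(\Omega,K)$ such that $\mu(B_r(x)\cap\Omega)\le Cr^{d-1}$ for all balls in $\R^d$.
\end{prop}

\begin{proof}
If $d=1$, then $u$ is convex and $Z$ is an interval. So $\mu$ consists of at most two atoms, which are bounded by Lemma~\ref{lem:interior}.

Let $d\ge2$. It suffices to treat small balls centred on $\partial\Omega$. We work in a chart where $\Omega=\{x_d>f(x')\}$, and write $[x',h]:=(x',f(x')+h)$, so that $\dd([x',h])$ is comparable to $h$. For a half-open cube $Q\subseteq\R^{d-1}$ with side $\ell$ and centre $c_Q$, put
\[
T(Q):=\{[x',h]:x'\in Q,\ 0<h\le\ell\},\qquad W(Q):=T(Q)\cap\{h>\ell/2\}.
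\]
We must prove $\mu(T(Q_0))\le C|Q_0|$ for every small cube $Q_0$. All the cubes below are dyadic subcubes of $Q_0$. Call $Q$ \emph{steep} if $q([c_Q,\ell])>\Lambda$, where $\Lambda$ is a large constant.

\smallskip
\emph{Step 1. If $\Lambda=\Lambda(\Omega,K)$ is large and $Q$ is steep, the maximal cubes $Q'\subseteq Q$ with $W(Q')\cap Z\ne\emptyset$ satisfy $\sum|Q'|\le|Q|/2$.}

The scaling $u\mapsto u(\ell\,\cdot)/\ell$ preserves \eqref{eq:harnack}, so we may take $\ell=1$. Let $B^*\subseteq\R^{d-1}$ be the ball with centre $c_Q$ and radius $10\sqrt d$. By \eqref{eq:harnack}, for large $\Lambda$,
\begin{equation}\label{eq:big}
u([x',h])\ge c\Lambda\qquad\text{for }x'\in\overline{B^*},\ \tfrac14\le h\le3 .
\end{equation}
Let $Z^*$ be the set of $[z',h]\in Z$ with $z'\in\overline{B^*}$ and $h\le1/4$. We may assume it is nonempty. Define
\[
g(x'):=\sup_{[z',h]\in Z^*}(h-|x'-z'|)^+,\qquad\Omega':=\{[x',h]:x'\in B^*,\ g(x')<h<2\}.
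\]
The function $g$ is $1$-Lipschitz and $g\le1/4$. So $\Omega'$ is a Lipschitz domain with character controlled by $d$ and the Lipschitz constant of $f$. It does not meet $Z$. Let $G$ and $\omega$ be its Green function and harmonic measure with pole $p=[c_Q,1]$. By \eqref{eq:big} and the maximum principle, $G\le Cu/\Lambda$ outside a small fixed ball around $p$.

Call $[z',h]\in Z^*$ a \emph{vertex} if $g(z')=h$. For every $[z',h]\in Z^*$ there is a vertex $[z'',h'']$ with $h\le h''-|z'-z''|$: among the points of $Z^*$ satisfying this inequality, take one with the largest $h''$. If $[z',h]\in W(Q')$, then $Q'$ lies in the ball with centre $z''$ and radius $2\sqrt d\,h''$, and this ball lies in $B^*$. By Vitali's covering lemma there are vertices $b_i=[z_i,h_i]\in\partial\Omega'$, whose balls are disjoint, such that
\[
\sum|Q'|\le C\sum_ih_i^{d-1}\le C .
\]

Fix a small $c>0$ and put $\Sigma_i:=\partial\Omega'\cap B_{ch_i}(b_i)$. These sets are disjoint, and $\mathcal H^{d-1}(\Sigma_i)\ge h_i^{d-1}/C$. Since $q(b_i)=1$, \eqref{eq:harnack} gives $u\le Ch_i$ in $B_{2ch_i}(b_i)$. For a standard cutoff $\varphi_i$ between these two balls,
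\[
\omega(\Sigma_i)\le\int\varphi_i\d\omega=\int_{\Omega'}G\Delta\varphi_i\d x\le Ch_i^{d-1}/\Lambda .
\]
Thus $\omega(\bigcup\Sigma_i)\le C/\Lambda$, and \eqref{eq:dahlberg} gives $\sum h_i^{d-1}\le C\Lambda^{-\alpha}$. Step 1 follows.

\smallskip
\emph{Step 2.} Fix a dyadic side length $\varrho$, and let $\mu_\varrho$ be the restriction of $\mu$ to $\{h>\varrho\}$. Then $N:=\sup_Q\mu_\varrho(T(Q))/|Q|$ is finite. Since $\mu$ is carried by $Z$, Step 1 gives $\mu_\varrho(T(Q))\le N|Q|/2$ for steep $Q$.

Let $Q$ have side at least $\varrho$. Partition it into the maximal subcubes $Q_i$ which are steep or have side $\varrho$. The set $S:=T(Q)\setminus\bigcup T(Q_i)$ is a finite union of sets $W(Q')$ with $Q'$ not steep. By \eqref{eq:harnack}, $|\nabla u|\le C\Lambda$ near $\overline S$. The boundary of $S$ lies in $\partial T(Q)\cup\bigcup\partial T(Q_i)$. Hence, for small $s>0$, the function $\chi:=(1-\dist(\cdot,S)/s)^+$ satisfies
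\[
\int|\nabla\chi|\d x\le C\Big(|Q|+\sum|Q_i|\Big)\le C|Q| .
\]
Therefore $\mu(S)\le-\ip u\chi\le C\Lambda|Q|$, and $\mu_\varrho(T(Q))\le(C\Lambda+N/2)|Q|$. So $N\le2C\Lambda$, and we let $\varrho\to0$.
\end{proof}

\begin{prop}\label{prop:force}
There is $C=C(\Omega,K)$ such that $\ad_u(\phi)\le C\|\phi\|$ for all $\phi\in H^1(\Omega)^+$.
\end{prop}

\begin{proof}
By the Meyers--Ziemer inequality \cite{MZ}, a measure with the growth of Proposition~\ref{prop:carleson} satisfies $\int|\phi|\d\mu\le C\|\nabla\phi\|_{L^1(\R^d)}$ for $\phi\in C^\infty_c(\R^d)$. By extension and density, $|\ip u{(1-\zeta_h)\phi}|\le C\|\phi\|$ for all $\phi\in H^1(\Omega)$, uniformly in $h$. Let $\theta\in H^1_{\Gamma,0}$ with $0\le\theta\le\phi$. By \eqref{eq:sub},
\[
-\ip u{(1-\zeta_h)\theta}\le-\ip u{(1-\zeta_h)\phi}\le C\|\phi\| .
\]
By \eqref{eq:quasi} and \eqref{eq:layer},
\[
-\ip u{\zeta_h\theta}\le Ch^{1/2}\big(\|\theta\|+h^{-1}\|\phi\|_{L^2(\Omega_h)}\big)\le Ch^{1/2}\|\theta\|+C\|\phi\| .
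\]
Add the two estimates and let $h\to0$.
\end{proof}

\begin{lemma}\label{lem:value}
Let $\phi\in H^1(\Omega)$ vanish a.e. on $\{u=0\}\cap\{\rho<\kappa\}$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R_u(\phi)=\ip u\phi$;
\item for $\psi\in H^1(\Omega)$ and $0<h\le1$,
\[
\J(u+\phi+\zeta_h\psi,\rho)\le m(\eta,\rho)+R_u(\phi)+\|\phi\|^2+C\big(\|\psi\|+\|\psi\|^2/h+h\big),
\]
where $C$ depends only on $\Omega$, $K$ and a bound for $\|\eta\|$.
\end{enumerate}
Moreover, $m(\cdot,\rho)$ is Lipschitz on bounded subsets of $H^1(\Omega)^+$, uniformly in $\rho$.
\end{lemma}

\begin{proof}
If $\theta\in H^1_{\Gamma,0}$ and $0\le\theta\le\phi^\pm$, the variations $u+s\theta$ do not increase the last term of $\J$. So $\ip u\theta=0$, which gives (i). For (ii), note that
\[
|\ip u{\zeta_h\psi}|=|R_u(\psi)-\ad_u(\zeta_h\psi)|\le|R_u(\psi)|+\ad_u(|\psi|)\le C\|\psi\| .
\]
Now expand $D$ and use \eqref{eq:layer}; the last term of $\J$ grows by at most $K|\Omega_h|$. The Lipschitz bound follows from (ii) with $\phi=0$ and $h=\|\psi\|\le1$.
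\end{proof}

The sign of $w$ allows us to approximate $\dot w$ by variations of the kind just considered. Let $w$ be differentiable at $t\in(0,T)$. As $h\downarrow0$, the functions $(w(t)-w(t\mp h))^+/h$ converge in $H^1(\Omega)$ to $\dot w(t)^\pm$, and they are bounded by $w(t)/h$. So for each $\beta>0$ there are $c>0$ and $\psi_\pm\in H^1(\Omega)$ with
\begin{equation}\label{eq:psi}
0\le\psi_\pm\le cw(t),\qquad\|\psi_\pm-\dot w(t)^\pm\|<\beta .
\end{equation}
If $\eta=w(t)$, the functions $\phi_\pm:=\psi_\pm\wedge cu$ equal $\psi_\pm$ on $\Gamma$ and vanish on $\{u=0\}$. Hence
\begin{equation}\label{eq:phi}
R_u(\psi_\pm)=R_u(\phi_\pm)=\ip u{\phi_\pm}.
\end{equation}

\begin{lemma}\label{lem:lower}
Let $\rho(t)$ be nondecreasing in $t$, with $0\le\rho(t)\le\kappa$, and let $u(t)$ attain $E(t):=m(w(t),\rho(t))$. Then $E$ is a.e. differentiable, $E(t)-E(0)\ge\int_0^tE'\d\tau$ for all $t$, and $E'(t)\ge R_{u(t)}(\dot w(t))$ for a.e. $t$.
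\end{lemma}

\begin{proof}
For $s<t$, Lemma~\ref{lem:value} gives
\begin{equation}\label{eq:almostmon}
E(s)\le m(w(s),\rho(t))\le E(t)+C\int_s^t\|\dot w\|\d\tau .
\end{equation}
So $E$ is the sum of a nondecreasing function and an absolutely continuous one, which proves the first two claims. Let $E$ and $w$ be differentiable at $t$, and put $\psi:=\psi_+-\psi_-$, with $\psi_\pm$ as in \eqref{eq:psi}. For small $h>0$ we have $w(t)-h\psi\ge0$. Using the competitor $u(t)-h(\phi_+-\phi_-)$, we find
\[
E(t-h)\le m(w(t)-h\psi,\rho(t))+C\beta h\le E(t)-hR_{u(t)}(\psi)+C\beta h+O(h^2).
\]
Let $h\to0$ and then $\beta\to0$.
\end{proof}

\subsection{The wiping-out property}
In this subsection $\eps$ is fixed and omitted.

\begin{prop}\label{prop:wipe}
Let $(u,\gamma)$ be a generalized energetic solution. Suppose that it is a Minimizing Movements solution, or that \ref{p8} holds. Let $s<t$, and let $v\in H^1(\Omega)^+$ satisfy
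\begin{equation}\label{eq:dom}
v\ge w(\tau)\ \text{ on }\Gamma\qquad\text{for all }\tau\in[s,t].
\end{equation}
Then there is $\hat v\in H^1_{\Gamma,v}$ such that
\begin{equation}\label{eq:wipe}
v\le\hat v\le v\vee\gamma(t),\qquad\F(\hat v,\gamma(t))\le\F(v,\gamma(s)).
\end{equation}
\end{prop}

\begin{proof}
Consider states $(u_k,\gamma_k)$, $k=0,\dots,N$, with $\gamma_k$ nondecreasing in $k$ and $0\le u_k\le\gamma_k$. Suppose that for $k\ge1$ we have $u_k=w(t_k)$ on $\Gamma$, with $t_k\in[s,t]$. Put
\[
v_0:=v,\qquad v_k:=v_{k-1}\vee u_k,\qquad\check u_k:=v_{k-1}\wedge u_k .
\]
By \eqref{eq:dom}, $v_k=v$ and $\check u_k=w(t_k)$ on $\Gamma$. Also $v\le v_N\le v\vee\gamma_N$. We claim that
\begin{equation}\label{eq:step}
\F(v_k,\gamma_k)-\F(v_{k-1},\gamma_{k-1})\le\F(u_k,\gamma_k)-\F(\check u_k,\gamma_{k-1})
\end{equation}
if \ref{p8} holds or if $\gamma_k=\gamma_{k-1}\vee u_k$. The Dirichlet terms on the two sides agree, and so do the densities on $\{u_k\ge v_{k-1}\}$. On $\{u_k<v_{k-1}\}$ we need
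\[
\Phi(x,v_{k-1},\gamma_k)-\Phi(x,v_{k-1},\gamma_{k-1})\le\Phi(x,u_k,\gamma_k)-\Phi(x,u_k,\gamma_{k-1}).
\]
This is \ref{p8}. If instead $\gamma_k=\gamma_{k-1}\vee u_k$, the left-hand side vanishes by \ref{p4}, and the right-hand side is nonnegative. The claim is proved.

\smallskip
\emph{Minimizing Movements solutions.} Apply \eqref{eq:step} to the steps of \eqref{eq:MM} with nodes in $(s,t]$. Its right-hand side is nonpositive, since $\F(u_k,\gamma_k)=\F(u_k,\gamma_{k-1})$ and $\check u_k$ is a competitor. Summing, we obtain \eqref{eq:wipe} for $\gamma^n$, with some $\hat v^n$. These functions are bounded in $H^1(\Omega)$, and any weak limit satisfies \eqref{eq:wipe} for $\gamma$.

\smallskip
\emph{The case \ref{p8}.} Let $E(\tau):=\F(u(\tau),\gamma(\tau))$ and $P(\tau):=R_{u(\tau)}(\dot w(\tau))$, with $\dot w:=0$ where $w$ is not differentiable. For any Bochner integrable $f$ there are partitions $s=t_0<\dots<t_N=t$, with vanishing mesh, along which $\sum_k\int_{t_{k-1}}^{t_k}\|f(t_k)-f(\tau)\|\d\tau\to0$; see \cite[Lemma 4.12]{DFT}. Take $f=(\dot w,P)$. Set $(u_k,\gamma_k):=(u(t_k),\gamma(t_k))$ and $\xi_k:=w(t_k)-w(t_{k-1})$. The functionals $R_{u_k}$ are uniformly bounded by \eqref{eq:Rcoh}, so
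\begin{equation}\label{eq:riemann}
\sum_kR_{u_k}(\xi_k)\to\int_s^tP\d\tau=E(t)-E(s).
\end{equation}

Fix $h\in(0,1]$ and test (GS) at time $t_{k-1}$ with $\check u_k-\zeta_h\xi_k$. By \ref{p3} and \eqref{eq:layer},
\[
E(t_{k-1})\le\F(\check u_k,\gamma_{k-1})-\ip{\check u_k}{\zeta_h\xi_k}+C\|\xi_k\|^2/h+Ch\|\xi_k\| .
\]
Since $\check u_k=u_k-(v_k-v_{k-1})$, \eqref{eq:step} and \eqref{eq:Rlayer} give
\begin{multline}\label{eq:step2}
\F(v_k,\gamma_k)-\F(v_{k-1},\gamma_{k-1})\le E(t_k)-E(t_{k-1})-R_{u_k}(\xi_k)\\
+\ip{v_k-v_{k-1}}{\zeta_h\xi_k}+C\|\xi_k\|^2/h+Ch\|\xi_k\| .
\end{multline}
Partial sums of \eqref{eq:step2} yield $\max_kD(v_k)\le C_h(1+\max_kD(v_k)^{1/2})$. So the $v_k$ are bounded in $H^1(\Omega)$, independently of the partition.

The step function equal to $v_k-v_{k-1}$ on $(t_{k-1},t_k)$ is therefore bounded in $L^\infty(s,t;H^1(\Omega))$. As $v_k\ge v_{k-1}$, its norm in $L^1((s,t)\times\Omega)$ is at most the mesh times $\|v_N-v\|_{L^1}$. Hence it tends to zero weakly$^*$. Testing it with $\zeta_h\dot w$ gives $\sum_k\ip{v_k-v_{k-1}}{\zeta_h\xi_k}\to0$. Summing \eqref{eq:step2} and using \eqref{eq:riemann}, we get
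\[
\limsup\F(v_N,\gamma(t))\le\F(v,\gamma(s))+Ch\int_s^t\|\dot w\|\d\tau .
\]
Since $h$ is arbitrary, a minimizer of $\F(\cdot,\gamma(t))$ among the functions of $H^1_{\Gamma,v}$ lying between $v$ and $v\vee\gamma(t)$ satisfies \eqref{eq:wipe}.
\end{proof}

\subsection{Compactness}
The functions $\rho^\eps(t):=\Phi^\eps(\cdot,0,\gamma^\eps(t))$ are nondecreasing in $t$ and lie between $0$ and $\kappa$. By Helly's theorem, along a subsequence, $\rho^\eps(t)\to\rho(t)$ weakly$^*$ in $L^\infty(\Omega)$ for all $t$. The limit is nondecreasing, and $\rho(0)=0$ by \eqref{eq:prepared}. Put
\[
B(t):=\{\rho(t)=\kappa\},\qquad E(t):=m(w(t),\rho(t)).
\]
Note that $B(0)=A_0$.

Let $v^\eps\rightharpoonup v$ in $H^1(\Omega)$. By \ref{p7}, $\Phi^\eps(\cdot,|v^\eps|,\gamma^\eps(t))\to\kappa$ in measure on $\{v\ne0\}$. On $\{v=0\}$ this density is at least $\rho^\eps(t)$, with equality if $v^\eps=v$. Therefore
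\begin{equation}\label{eq:gamma}
\liminf_{\eps\to0}\F^\eps(v^\eps,\gamma^\eps(t))\ge\J(v,\rho(t))=\lim_{\eps\to0}\F^\eps(v,\gamma^\eps(t)).
\end{equation}
Again by \ref{p7}, for a measurable set $X$,
\begin{equation}\label{eq:support}
v^\eps\le\gamma^\eps(t)\text{ on }X\quad\Longrightarrow\quad X\cap\{v>0\}\subseteq B(t).
\end{equation}
Both statements also hold along further subsequences.

\begin{prop}\label{prop:compact}
For all $t$, $u^\eps(t)\to u(t):=\hh_{B(t),w(t)}$ strongly in $H^1(\Omega)$, and $u(t)$ attains $m(w(t),\rho(t))$. Moreover
\[
\F^\eps(u^\eps(t),\gamma^\eps(t))\to E(t)=D(u(t))+\int_\Omega\rho(t)\d x,
\]
and $\Phi^\eps(\cdot,u^\eps(t),\gamma^\eps(t))-\rho^\eps(t)\to0$ in $L^1(\Omega)$.

In cases \textup{(a)} and \textup{(b)}, for every $s<t$ and $v\in H^1(\Omega)^+$ satisfying \eqref{eq:dom}, there is $\hat v\in H^1_{\Gamma,v}$ with
\begin{equation}\label{eq:wipelim}
\hat v\ge v,\qquad\{\hat v>0\}\subseteq\{v>0\}\cup B(t),\qquad\J(\hat v,\rho(t))\le\J(v,\rho(s)).
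\end{equation}
\end{prop}

\begin{proof}
The functions $u^\eps(t)$ are bounded in $H^1(\Omega)$, uniformly in $\eps$ and $t$. By (GS) and \eqref{eq:gamma}, any weak limit point attains $m(w(t),\rho(t))$, and the energies converge to this value. By \eqref{eq:support} the limit point vanishes outside $B(t)$. On such functions $\J(\cdot,\rho(t))=D+\int\rho(t)$, so the limit point is $\hh_{B(t),w(t)}$. No further subsequence is thus needed. Now
\[
\F^\eps(u^\eps,\gamma^\eps)=D(u^\eps)+\int_\Omega\rho^\eps\d x+\int_\Omega\big(\Phi^\eps(x,u^\eps,\gamma^\eps)-\rho^\eps\big)\d x,
\]
and the last integrand is nonnegative. By lower semicontinuity of $D$, the last integral tends to zero and $D(u^\eps(t))\to D(u(t))$.

Finally, the functions $\hat v^\eps$ given by Proposition~\ref{prop:wipe} are bounded in $H^1(\Omega)$. Any weak limit point satisfies \eqref{eq:wipelim}, by \eqref{eq:gamma} and by \eqref{eq:support} with $X=\{v=0\}$.
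\end{proof}

\subsection{Asymptotic analysis}
Put $P(t):=R_{u(t)}(\dot w(t))$.

\begin{prop}\label{prop:balance}
We have $P\in L^1(0,T)$, and $E(t)=E(0)+\int_0^tP\d\tau$ for all $t$.
\end{prop}

\begin{proof}
In case (c) the cohesive power is $\ip{u^\eps}{\dot w}$, and $P=\ip u{\dot w}$ by Lemma~\ref{lem:value}(i). So we can pass to the limit in (EB) by dominated convergence.

Consider cases (a) and (b). For $s<t$, the function $\bar w:=w(s)+\int_s^t\dot w^+\d\tau$ dominates $w$ on $[s,t]$. Applying \eqref{eq:wipelim} to a minimizer for $m(\bar w,\rho(s))$ gives $m(\bar w,\rho(t))\le m(\bar w,\rho(s))$. Since $m$ is Lipschitz, $E(t)\le E(s)+C\int_s^t\|\dot w\|\d\tau$. Together with \eqref{eq:almostmon}, this shows that $E$ is absolutely continuous. By Lemma~\ref{lem:lower}, it remains to prove $E'\le P$ a.e.

Fix $t\in(0,T)$ such that $E$ and $w$ are differentiable at $t$, $t$ is a Lebesgue point of $\dot w^+\in L^1(0,T;H^1(\Omega))$, and $|B(\cdot)|$ is continuous at $t$. Almost every $t$ qualifies. Write $u=u(t)$. For $\beta\in(0,1)$ take $c$, $\psi_\pm$ and $\phi_\pm$ as in \eqref{eq:psi} and \eqref{eq:phi}. Below, $C$ does not depend on $\beta$ or $h$. For small $h>0$ set
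\[
e_h:=\Big|\int_t^{t+h}\dot w^+\d\tau-h\psi_+\Big|,\qquad v_h:=u+h\phi_++\zeta_{\beta h}e_h .
\]
Then $\|e_h\|\le\beta h$, and $v_h$ satisfies \eqref{eq:dom} on $[t,t+h]$. Let $\hat v_h$ be given by \eqref{eq:wipelim}. By Lemma~\ref{lem:value}(ii),
\begin{equation}\label{eq:up}
\J(\hat v_h,\rho(t+h))\le\J(v_h,\rho(t))\le E(t)+hR_u(\psi_+)+C\beta h+O(h^2).
\end{equation}
In particular $\limsup_{h\to0} D(\hat v_h)\le D(u)$. Moreover $\hat v_h$ vanishes outside $B(t+h)\cup\Omega_{\beta h}$. So every weak limit point of $\hat v_h$ lies in $H^1_{\Gamma,w(t)}(B(t))$ and minimizes $D$ there. Hence $\hat v_h\rightharpoonup u$.

We now lower the load. Since $\hat v_h\ge u$, for $h\le1/c$ the function $\hat v_h-h\phi_-$ lies between $0$ and $\hat v_h$. On $\Gamma$ it equals
\[
\eta_h:=w(t)+h\psi_+-h\psi_-+e_h\ge0,
\]
and $\|\eta_h-w(t+h)\|\le4\beta h$ for small $h$. Therefore
\begin{align*}
E(t+h)&\le m(\eta_h,\rho(t+h))+C\beta h\\
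&\le\J(\hat v_h,\rho(t+h))-h\ip{\hat v_h}{\phi_-}+C\beta h+O(h^2).
\end{align*}
By \eqref{eq:phi}, $\ip{\hat v_h}{\phi_-}\to R_u(\psi_-)$. With \eqref{eq:up} we obtain $E'(t)\le R_u(\psi_+-\psi_-)+C\beta$. Letting $\beta\to0$ gives $E'(t)\le P(t)$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:interior} the sets $\{u(s)>0\}$ are open. So $A(t)$ is open, and it is the union of $A_0$ and countably many of them. Hence $A(t)\subseteq B(t)$, that is, $\rho^*(t):=\kappa\chi_{A(t)}\le\rho(t)$. In particular $A(0)=A_0$. For $v\in H^1_{\Gamma,w(t)}$,
\[
D(u(t))\le D(v)+\int_{\{v\ne0\}}(\kappa-\rho(t))\d x\le D(v)+\int_{\{v\ne0\}\setminus A(t)}\kappa\d x .
\]
Thus $u(t)=\hh_{A(t),w(t)}$, condition (GS)$_{\rm S}$ holds, and $u(t)$ attains $m(w(t),\rho^*(t))$. Lemma~\ref{lem:lower}, applied to $\rho^*$, and Proposition~\ref{prop:balance} give
\[
D(u(t))+\int_\Omega\rho^*(t)\d x\ge D(u(0))+\int_0^tP\d\tau=D(u(t))+\int_\Omega\rho(t)\d x .
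\]
So $\rho(t)=\kappa\chi_{A(t)}$, and (EB)$_{\rm S}$ holds.

Since $0\le\rho^\eps\le\kappa$, the difference $\rho^\eps(t)-\rho(t)$ has a constant sign on $A(t)$ and on its complement. Its weak$^*$ convergence to zero is therefore strong in $L^1$. With Proposition~\ref{prop:compact} this proves (i). The two energy balances then give (iii).

Let $A^\eps$ be the set in (ii). For $s\le t$ we have $\gamma^\eps(t)\ge u^\eps(s)\to u(s)$, so $|\{u(s)>0\}\setminus A^\eps|\to0$. Hence $|A(t)\setminus A^\eps|\to0$. Conversely,
\[
\int_{A^\eps\setminus A(t)}\kappa\d x\le\int_{\Omega\setminus A(t)}\rho^\eps(t)\d x+\int_\Omega\big(\kappa-\Phi(x,0,\vartheta_\eps/\eps)\big)\d x\to0,
\]
and $\kappa>0$ outside $A_0$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

Near $x=0$ we build a layer with two stable states whose reaction forces differ by a large number $n$. An oscillation of the load of size $\delta/n$ switches between them and does work of order $\delta$. The density on $(1/2,1)$ turns this work into damage. That half of the membrane is thus detached by a load with total variation of order $1/n$.

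\subsection{A bistable problem}
For $n\ge8$ put $r:=e^{-n}$ and, for $x\in[0,1]$,
\[
p(x):=\int_0^x\log(s\vee r)\d s,\qquad f(x):=4-x+p(x)\in[2,4].
\]
Let
\[
\lambda:=\frac1{2(1-r)}\int_0^1|p'|^2\d x=1-\frac{nr}{1-r}\in\Big(\frac12,1\Big).
\]
For $U\ge0$ on $[0,\infty)$ consider
\[
\I(U):=\frac12\int_0^\infty\big(|U'|^2+\chi_{\{U>0\}}\big)\d x+\lambda\,|\{x\in(r,1):U>f\}| .
\]
Let $\sfs(U):=(U(0)-U(r))/r$. We call $U$ \emph{low} if $\sfs(U)>n$, and \emph{high} if $\sfs(U)<2$.

\begin{lemma}\label{lem:bistable}
There is $\eta\in(0,1/2)$ such that, for $|b-4|\le\eta$, every minimizer of $\I$ with $U(0)=b$ is positive on $[0,r]$ and is low or high. All minimizers are low if $b=4-\eta$, and all are high if $b=4+\eta$.
\end{lemma}

\begin{proof}
The interval $(1,\infty)$ contributes at least $U(1)$, with equality only for $U(x)=(U(1)+1-x)^+$. Let $b=4$ and write $U=f+\theta$ on $[0,1]$, so that $\theta(0)=0$. Up to a constant, we have to minimize
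\begin{equation}\label{eq:excess}
\int_0^1\Big(\frac12|\theta'|^2+p'\theta'\Big)\d x+\lambda\,|\{\theta>0\}\cap(r,1)| .
\end{equation}
Since $\int_0^1p'\theta'=-\int_r^1\theta/x$, a nonzero negative part of $\theta$ gives a positive contribution. Let $(\alpha,\beta)$ be a component of $\{\theta>0\}\cap(0,1)$, and put $\alpha':=\alpha\vee r$. If $\beta\le r$, its contribution is $\frac12\int_\alpha^\beta|\theta'|^2>0$.

Suppose $\beta>r$ and $\theta(\beta)=0$. With $s:=\alpha'/\beta$,
\[
\min_c\int_\alpha^\beta|p'-c|^2\le\min_c\int_0^\beta|\log(x\vee\alpha')-c|^2=\beta(1-s^2+2s\log s)\le\beta-\alpha' .
\]
So the contribution is at least $(\lambda-\frac12)(\beta-\alpha')>0$.

Otherwise $\beta=1$, and the contribution is at least $\lambda(1-\alpha')-\frac12\int_\alpha^1|p'|^2$. For $\alpha\le r$ this equals $\frac12\int_0^\alpha|p'|^2$. For $\alpha>r$ it is positive, because $|p'|$ is nonincreasing.

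Thus \eqref{eq:excess} is nonnegative and vanishes only for $\theta=0$ and $\theta=-p$. For $b=4$ there are therefore exactly two minimizers $U^-$ and $U^+$, with $\sfs(U^-)=n+1$ and $\sfs(U^+)=1$. By compactness, minimizers for $b$ near $4$ are uniformly close to one of them. This proves the first claim.

If $U>0$ on $[0,r]$ and $\varphi:=(1-x/r)^+$, then
\begin{equation}\label{eq:shift}
\I(U+h\varphi)\le\I(U)+h\,\sfs(U)+h^2/(2r).
\end{equation}
Suppose that $U$ is a low minimizer for $b=4+\eta$. Compare $U$ with $U^++\eta\varphi$, and $U^+$ with $U-\eta\varphi$. This gives $(n-1)\eta\le\eta^2/r$, which fails for small $\eta$. High minimizers for $b=4-\eta$ are excluded in the same way, using $U^-$.
\end{proof}

\subsection{Construction of the density}
Fix a nondecreasing $S\in C^{1,1}(\R)$ with $\{S>0\}=(0,\infty)$, $S\geq 0$, and $S=1$ on $[1,\infty)$. For $j\ge1$ let $n_j:=2^{j+10}$, and let $r_j,f_j,\lambda_j,\eta_j,\I_j$ be the corresponding objects above. We choose inductively numbers $\ell_j,a_j,\delta_j>0$ and compact intervals $I_j^\pm$. Set $\eps_j:=\ell_j^2$ and
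\begin{gather*}
V_0(x,y):=\tfrac12S(y)\chi_{(0,1/2)}(x),\qquad V_j(x,y):=\lambda_jS\Big(y-\frac{f_j(x/\ell_j)}{\ell_j}\Big)\chi_{(r_j\ell_j,\ell_j)}(x),\\
F_j(u):=\int_0^1\Big(\frac12|u'|^2+\sum_{i=0}^jV_i(x,u/\eps_j)\Big)\d x .
\end{gather*}
Minimizers are always taken with $u(0)$ prescribed. At stage $j$ we write $u(x)=\ell_jU(x/\ell_j)$, put $\sfs(u):=\sfs(U)$, and call $u$ low or high if $U$ is.

\smallskip
\emph{Choice of $\ell_j$ and $a_j$.} Let $y_1:=1/2$, and $y_j:=\frac12\min I_{j-1}^-$ for $j\ge2$. We require
\[
\ell_j\le2^{-j-10},\qquad24\ell_j<S(y_j),\qquad5\ell_j<\delta_{j-1}\quad(\text{if }j\ge2).
\]
We shall have $\delta_{j-1}\le r_{j-1}\ell_{j-1}$, so the $V_i$ with $i\ge1$ live on disjoint intervals. The term $V_0$ alone shows that, if $u\ge0$ is nonincreasing and $F_j(u)\le6\ell_j$, then
\begin{equation}\label{eq:small}
u\le\eps_j\ \text{ on }(12\ell_j,1),\qquad u<\eps_jy_j\ \text{ on }[\tfrac12,1].
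\end{equation}

Let $\ell_j\to0$ with the earlier data fixed, and let $U(0)$ tend to some $b$ with $|b-4|\le\eta_j$. Then rescaled minimizers of $F_j$ converge locally uniformly, up to subsequences, to minimizers of $\I_j$. Indeed, Fatou's lemma gives the lower bound for $F_j/\ell_j$. For the upper bound, $F_j(u)/\ell_j\le\I_j(U)$ for small $\ell_j$ if $U$ is supported in a fixed bounded interval, and the value at $0$ is adjusted by \eqref{eq:shift}.

Hence we can fix $\ell_j$ so small that the following holds. For $|u(0)/\ell_j-4|\le\eta_j$, all minimizers of $F_j$ exceed $\eps_j$ on $[0,r_j\ell_j]$ and are low or high. They are all low at the left end of this range, and all high at the right end. The values $u(0)$ which admit a low minimizer form a closed set, and so do those which admit a high one. By connectedness, some value $a_j$ admits both.

\smallskip
\emph{Choice of $I_j^\pm$.} The minimizers with $u(0)=a_j$ are nonnegative and solve
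\[
u''=\eps_j^{-1}\sum_{i=0}^j\partial_yV_i(x,u/\eps_j),\qquad u'(1)=0 .
\]
So they are nonincreasing, and constant on $[1/2,1]$. Comparison with $(a_j-x)^+$ gives $F_j(u)\le6\ell_j$. The right-hand side of the equation is Lipschitz in $u$ and vanishes for $u=0$, so $u(1)>0$.

Let $u^-$ be a low minimizer and $u^+$ a high one. Then $u^-\vee u^+$ is a minimizer, and it equals $u^+$ near $r_j\ell_j$. By uniqueness for the equation it equals $u^+$ everywhere, and for the same reason $u^-(1)\ne u^+(1)$. Thus $u^-(1)<u^+(1)$. Both families of minimizers are compact. Using \eqref{eq:small}, we find disjoint compact intervals $I_j^-<I_j^+$ in $(0,y_j)$ whose interiors contain all the values $u^-(1)/\eps_j$ and $u^+(1)/\eps_j$, respectively.

\smallskip
\emph{Choice of $\delta_j$.} Put $h_j:=4\delta_j/n_j$. We require
\[
\delta_j\le r_j\ell_j,\qquad4\delta_j\le\min I_j^-,\qquad 4\delta_j\le\dist(I_j^-,I_j^+).
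\]
Call $u$ an \emph{almost minimizer} if $F_j(u)$ exceeds the minimum for its boundary value by at most $2\delta_j$. By compactness, for small $\delta_j$, almost minimizers with $|u(0)-a_j|\le h_j$ are uniformly close to minimizers with boundary value $a_j$. We take $\delta_j$ so small that each of them exceeds $\eps_j$ on $[0,r_j\ell_j]$ and satisfies one of the alternatives
\begin{equation}\label{eq:alt}
\begin{aligned}
&u\text{ is low and }u/\eps_j\in I_j^-\text{ on }[\tfrac12,1],\\
&u\text{ is high and }u/\eps_j\in I_j^+\text{ on }[\tfrac12,1].
\end{aligned}
\end{equation}
For these functions \eqref{eq:shift} holds for $F_j$, with $r_j\ell_j$ in place of $r$. As in Lemma~\ref{lem:bistable}, a low almost minimizer at $a_j+h_j$, or a high one at $a_j-h_j$, would give
\[
3\delta_j\le(n_j-2)h_j\le2\delta_j+h_j^2/(r_j\ell_j)<3\delta_j .
\]
Therefore
\begin{equation}\label{eq:switch}
\text{almost minimizers are low at }a_j-h_j\text{ and high at }a_j+h_j .
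\end{equation}
This completes the induction.

\smallskip
\emph{The density on $(0,1/2)$.} Let $V:=\sum_{i\ge0}V_i$ and $\kappa(x):=\sup_yV(x,y)\in[\frac12,\frac32]$. Let $Y(x)$ be the largest of $1$ and the finitely many numbers $5/\ell_j$ with $12\ell_j\ge x$. Then $V(x,y)=\kappa(x)$ for $y\ge Y(x)$. Set
\[
\Phi(x,y,z):=V(x,y)\vee\big(\kappa(x)\wedge(z-Y(x))\big).
\]
This equals $V(x,y)$ whenever $z\le y\vee Y(x)$, and \ref{p1}--\ref{p7} follow.

\smallskip
\emph{The density on $(1/2,1)$.} Let $\sigma$ be the continuous staircase which equals $k$ on $[2k,2k+1]$ for each integer $k$, and is affine in between. Put
\[
g_j^-(z):=\delta_j\big(1+\sigma(z/\delta_j)\big),\qquad g_j^+(z):=g_j^-(z+\delta_j).
\]
Then $\frac z2+\frac12\delta_j\le g_j^-(z)\le\frac z2+\delta_j\le g_j^+(z)\le\frac z2+\frac32\delta_j$. As $\delta_{j+1}\le\delta_j/3$, also $g_{j+1}^+\le g_j^-$. Define $G(0,z):=z/2$ and $G(y,z):=g_j^\pm(z)$ for $y\in I_j^\pm$. Extend $G$ affinely in $y$ between consecutive intervals, and as a constant beyond $I_1^+$. Then $G$ is continuous, nondecreasing in both variables and $\frac12$-Lipschitz in $y$. In particular $G(y,z)\le y$ for $z\le y$. Hence
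\[
\Phi(x,y,z):=1\wedge\big(y\vee G(y,z)\big)
\]
satisfies \ref{p1}--\ref{p7}, with $\kappa=1$.

\subsection{The evolutions}
The load is constant in space, and $w(0)=0$. On $[2^{-j},2^{1-j}]$ it is piecewise affine. It rises from $0$ to $a_j-h_j$, alternates between $a_j-h_j$ and $a_j+h_j$, and returns to $0$. The alternation has $\lceil2/\delta_j\rceil$ nodes, which we call the \emph{turning times} of stage $j$. The variation on this interval is at most $10\ell_j+16/n_j\le26\cdot2^{-j-10}$. On $[1,2]$ let $w(t):=(t-1)/3$. Thus $w$ is absolutely continuous, with total variation less than $2/5$.

Fix $j$. For $z\ge2y_j$ let $\gamma_z$ equal $\eps_jY$ on $(0,1/2)$ and $\eps_jz$ on $(1/2,1)$. For $u\ge0$,
\[
\F^{\eps_j}(u,\gamma_z)=F_j(u)+\tfrac12\big(1\wedge\tfrac z2\big)+e(u),\qquad e(u)\ge0 .
\]
If $u/\eps_j\le\max I_j^+$ on $[1/2,1]$, then $e(u)\le\ell_{j+1}+\frac34\delta_j\le2\delta_j$.

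Let $u$ minimize $\F^{\eps_j}(\cdot,\gamma_z)$ with $0\le u(0)\le5\ell_j$. It is nonincreasing by \eqref{eq:sub}. Comparison with $(u(0)-x)^+$ gives $F_j(u)\le6\ell_j$. By \eqref{eq:small} and the definition of $Y$, we get $u\le\gamma_z$. If $|u(0)-a_j|\le h_j$, comparison with a minimizer of $F_j$, which satisfies \eqref{eq:alt}, shows that $u$ is an almost minimizer of $F_j$.

Let $z(0)$ be the least even multiple of $\delta_j$ which is at least $2y_j$. Let $z(t)$ increase by $\delta_j$ just after each turning time of stage $j$, and be constant otherwise. Up to time $2^{1-j}$, put $\gamma^{\eps_j}(t):=\gamma_{z(t)}$, and let $u^{\eps_j}(t)$ be any minimizer with boundary value $w(t)$. Since $w\le5\ell_j$ on this interval, (GS) holds. Moreover $u^{\eps_j}(0)=0$, and the initial energy is at most $z(0)/4$, which tends to $0$ as $j\to\infty$. This gives \eqref{eq:prepared}.

We check (EB). While $z$ is constant, the energy $M(w(t),\gamma_z)$ is absolutely continuous by \eqref{eq:super}. Applying \eqref{eq:super} to forward and backward increments shows that its derivative is $R_{u^{\eps_j}(t)}(\dot w(t))$ a.e.

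At a turning time with $w=a_j-h_j$, the variable $z$ passes from $2k\delta_j$ to $(2k+1)\delta_j$ for some $k$, and $g_j^-$ is constant in between. By \eqref{eq:alt} and \eqref{eq:switch}, the energy of the current minimizer does not change. The energy of every competitor does not decrease, so the minimum does not jump. The same holds when $w=a_j+h_j$, because $g_j^+$ is constant on $[(2k+1)\delta_j,(2k+2)\delta_j]$. Thus (EB) holds. We continue the solution up to $T=2$ by Theorem~\ref{thm:exist}.

After stage $j$ we have $z\ge2$, so the density on $(1/2,1)$ equals $1$ for every displacement. Compare $u^{\eps_j}(T)$ with the constant $1/3$. Any uniform limit point $u$ then satisfies
\[
D(u)+\int_{\{u>0\}\cap(0,1/2)}\kappa\d x\le\int_0^{1/2}\kappa\d x\le\frac14+\ell_1<\frac13 .
\]
If $u$ had a zero in $[0,1/2]$, the left-hand side would be at least $u(0)=1/3$, since $\kappa\ge1/2$. So $u>0$ there, and $D(u)=0$. Hence $u^{\eps_j}(T)\to1/3$ uniformly.

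Finally, consider a shape energetic solution. Its displacement is nonincreasing, and affine where it is positive. By (GS)$_{\rm S}$ it is either constant or equal to $w(t)(1-x/l)^+$, with $l<1$ and $w(t)/l\le(2\|\kappa\|_\infty)^{1/2}\le\sqrt3$. So the power is at most $\sqrt3\,|\dot w|$, and (EB)$_{\rm S}$ gives
\[
\int_{A(T)}\kappa\d x\le\frac{2\sqrt3}5<\frac34\le\int_0^1\kappa\d x .
\]
Thus $A(T)\ne\Omega$. \qed

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

The theorem follows from a comparison principle between arbitrary energetic solutions.

\begin{prop}\label{prop:comparison}
Let $w$ be as in Theorem~\ref{thm:unique}, and let $A_1,A_2$ be shape energetic solutions for the loads $\lambda_1w,\lambda_2w$, with $0<\lambda_1<\lambda_2$. Then $A_1(t)\subseteq A_2(t)$ for all $t$.
\end{prop}

\begin{proof}
We may assume $\lambda_1=1$. Put $\vartheta:=1/\lambda_2<1$ and, omitting the time,
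\[
A_*:=A_1\cap A_2,\qquad X:=\int_{A_1\setminus A_2}\kappa\d x,\qquad u_i:=\hh_{A_i,w},\qquad u_*:=\hh_{A_*,w}.
\]
By scaling, $u_2$ satisfies (GS)$_{\rm S}$ with toughness $\vartheta^2\kappa$. The function $u_1\wedge u_2$ belongs to $H^1_{\Gamma,w}(A_*)$, so $u_*$ exists and
\begin{equation}\label{eq:gap}
D(u_*)-D(u_1)\le D(u_2)-D(u_1\vee u_2)\le\vartheta^2X .
\end{equation}
Similarly, $D(v\wedge u_i)\le D(v)+\int_{\{v>0\}\setminus A_i}\kappa$ for nonnegative $v\in H^1_{\Gamma,w}$. Applying this twice gives
\[
D(u_*)\le D(v\wedge u_1\wedge u_2)\le D(v)+\int_{\{v>0\}\setminus A_*}\kappa\d x .
\]
So $u_*$ attains $m(w,\kappa\chi_{A_*})$.

The function $(u_*-u_1)^+\in H^1_{\Gamma,0}(A_*)$ is orthogonal to both $u_*$ and $u_1$, so $u_*\le u_1$. Let $\nu:=R_{u_*}-R_{u_1}$. If $0\le\psi\le cw$, then $\hh_{A_*,\psi}$ exists, because $\psi\wedge cu_*$ is admissible. By truncation it is nonnegative and satisfies \eqref{eq:sub}. By Lemma~\ref{lem:value}(i),
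\[
\nu(\psi)=-\ip{\hh_{A_*,\psi}}{u_1-u_*}\ge0 .
\]
By \eqref{eq:psi}, for a.e. $t$ the nonnegative function $\dot w+bw$ is a limit of such functions $\psi$. Hence
\[
\nu(\dot w)\ge-b\,\nu(w)=-2b\big(D(u_*)-D(u_1)\big)\ge-2bX .
\]
Now apply Lemma~\ref{lem:lower} to $\kappa\chi_{A_*}$, and (EB)$_{\rm S}$ to $A_1$. With \eqref{eq:gap} we obtain
\[
(1-\vartheta^2)X(t)\le D(u_1(t))-D(u_*(t))+X(t)\le2\int_0^tbX\d\tau .
\]
Gr\"onwall's lemma gives $X\equiv0$.
\end{proof}

By Corollary~\ref{cor:exist}, choose a solution $A^\lambda$ for each $\lambda>0$. The maps $\lambda\mapsto|A^\lambda(t)|$ are nondecreasing. Outside a countable set of $\lambda$, they are continuous at $\lambda$ for all rational $t$. For such a $\lambda$, any solution $A$ for the load $\lambda w$ satisfies $A^{\lambda'}(t)\subseteq A(t)\subseteq A^{\lambda''}(t)$ whenever $\lambda'<\lambda<\lambda''$. Hence $A(t)=A^\lambda(t)$ for rational $t$. By monotonicity in time, the same holds at every continuity point $t\in(0,T)$ of $|A^\lambda(\cdot)|$. At those times the limits in Theorem~\ref{thm:main} do not depend on the subsequence. This proves Theorem~\ref{thm:unique}. \qed

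\appendix
\section{Existence of cohesive Minimizing Movements solutions}\label{app}

We adapt the argument of \cite[Appendix A]{Riva} to an arbitrary $A_0$, selecting the displacement as in \cite{DFT}.

\begin{thm}\label{thm:exist}
Assume \eqref{eq:w} and \ref{p2}--\ref{p5}. Every pair $(u_0,\gamma_0)$ satisfying \textup{(GS)} at the initial time is the initial state of a Minimizing Movements solution.
\end{thm}

\begin{proof}
Run \eqref{eq:MM} on partitions with vanishing mesh. By \ref{p4} and \ref{p5}, $u_k$ also minimizes $\F(\cdot,\gamma_k)$, with the same minimal value. The $u_k$ are bounded in $H^1(\Omega)$ and $0\le\Delta u_k\le L$. So they are locally equibounded and equi-Lipschitz, and so are their running maxima. By the theorems of Helly and Arzel\`a--Ascoli, along a subsequence $\gamma^n(t)\to\gamma(t)$ pointwise for every $t$.

Put $P(t):=\limsup_nR_{u^n(t)}(\dot w(t))$. This function is measurable and bounded in modulus by $C\|\dot w(t)\|$. For each $t$, choose a subsequence which attains the upper limit and along which $u^n(t)\rightharpoonup u(t)$. Then $P(t)=R_{u(t)}(\dot w(t))$ by \eqref{eq:Rcoh}. Clearly $u(t)\le\gamma(t)$. Minimality passes to the limit by testing with $v+w(t_k)-w(t)$, for $v\in H^1_{\Gamma,w(t)}$. So (GS) holds.

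Let $E(t):=M(w(t),\gamma(t))$. By \eqref{eq:super},
\[
M(w(t_k),\gamma_k)\le M(w(t_{k-1}),\gamma_{k-1})+\int_{t_{k-1}}^{t_k}R_{u^n(\tau)}(\dot w(\tau))\d\tau+C\|w(t_k)-w(t_{k-1})\|^{3/2}.
\]
Summing and using Fatou's lemma, we get $E(t)\le E(0)+\int_0^tP\d\tau$. Conversely, for $s<t$ close to each other, \eqref{eq:super} gives
\[
E(s)\le M(w(s),\gamma(t))\le E(t)-R_{u(t)}(w(t)-w(s))+C\|w(t)-w(s)\|^{3/2}.
\]
So $E(t)+C\int_0^t\|\dot w\|\d\tau$ is nondecreasing, and $E'\ge P$ a.e. Hence $E(t)\ge E(0)+\int_0^tP\d\tau$, and (EB) holds.
\end{proof}

\end{document}
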